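\documentclass[12pt,reqno]{amsproc}
\usepackage{amsthm,amsfonts,amssymb}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\down}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\up}[1]{\left\lceil #1\right\rceil}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{conjecture}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
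\title[Exceptionality in higher dimensions]{On exceptionality of
Mori contractions in higher dimensions: Nondegenerate case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study canonical singularities of dimension $n$ which are Newton
nondegenerate complete intersections. It is proved that if the
minimal log discrepancy is $n-c$, then a general linear section of
dimension $2c$ is canonical. For exceptional singularities of this
type the minimal log discrepancy is at most $n/2$. This bound is
asymptotically sharp, and a similar one holds for contractions.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}\label{notation}
We work over $\CC$ and consider Fano contractions
$f\colon X\to Z\ni o$ in the following sense:
\par\medskip\noindent
$X$ is a klt variety of dimension $n\ge2$, $Z$ is a normal affine
variety of positive dimension, $o\in Z$ is a closed point, $f$ is
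projective and surjective with connected fibers, and $-K_X$ is ample
over $Z$.
\par\medskip\noindent
When $f$ is the identity this is just a singularity. We write
$A_X(E,D)$ for the \emph{log} discrepancy of a prime divisor $E$ over
$X$, and omit $D$ if it is zero. The minimum of $A_X(E)$ over all $E$
with center in $f^{-1}(o)$ is denoted by $\mld(X/Z\ni o)$. For a
singularity $Y\ni0$ we write $\mld(Y)$, and $\lct(\mm)$ is the log
canonical threshold of its maximal ideal.

A \emph{complement} is a $\QQ$-boundary $D$ such that $(X,D)$ is lc
and $K_X+D\sim_\QQ0$ near $f^{-1}(o)$. Its \emph{lc places} are the
divisors $E$ with $A_X(E,D)=0$ whose center meets $f^{-1}(o)$.
Following \cite{Sh}, \cite{PS}, we call $f$ \emph{exceptional} if no
complement has two lc places. In dimension three nonexceptional
contractions have complements of index $1$, $2$, $3$, $4$ or $6$,
whereas a non-klt complement of an exceptional singularity may
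require index $66$ (see \cite{IP}, \cite{Lo}).

It is conjectured in \cite{P} that an extremal contraction of a
terminal threefold is never exceptional. For a terminal threefold
point, \cite[Lemma~2.5]{P} derives the corresponding statement from
Reid's general elephant theorem \cite{YPG}, and hence from the
classification of such points. Prokhorov asks there for an argument
which avoids the classification and so might extend to higher
dimensions. Terminality alone is not enough in dimension four
(Example~\ref{ex}), so one must first find the right hypothesis. At a
Gorenstein point the elephants are hypersurface sections, and the
known result is the following.

\begin{theorem}[\cite{R}, \cite{IR}]\label{known}
Let $Y\ni0$ be a normal singularity of dimension $n$ with
$\mld(Y)=n-1$. If $Y$ is a Gorenstein threefold or a complete
intersection, then a general surface section of $Y$ through $0$ is
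Du Val.
\end{theorem}

For arbitrary singularities, the inequality $\mld\le n$ is the subject
of the recent preprint \cite{La}, and \cite{OA} gives an ineffective
positive lower bound for $\lct(\mm)$ at $\ep$-lc points of a given
dimension. We know of no earlier result that deduces mild
singularities of a hyperplane section from a lower bound
$\mld\ge n-c$ with $c\ge2$. We propose that the dividing line is $n/2$.

\begin{conjecture}\label{conj}
A singular Gorenstein canonical point $Y\ni0$ of dimension $n$
satisfies $\lct(\mm)>2\mld(Y)-n$.
\end{conjecture}

\subsection{}\label{nondeg}
By a \emph{complete intersection} we mean a normal germ
\[
0\in Y=\{\varphi_1=\dots=\varphi_e=0\}\subset\CC^N,\qquad
\dim Y=N-e\ge2,
\]
where the $\varphi_j$ are polynomials and no coordinate $x_i$ vanishes
identically on $Y$. It is \emph{nondegenerate} if for every weight
$w\in\RR_{>0}^N$ the initial forms $\varphi_j^w$ have linearly
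independent differentials at each of their common zeros in
$(\CC^*)^N$. Equations with prescribed monomials and general
coefficients satisfy this condition \cite{Kh}. The singularity need
not be isolated. The embedding need not be minimal, and none of our
bounds depends on $N$ or $e$.

A contraction as in \ref{notation} is \emph{nondegenerate of rank
$\rho$} if it has a Cox presentation of this kind. Precisely, we
require a normal variety $Y\subset\CC^N$ which is a nondegenerate
complete intersection, and a closed $\rho$-dimensional subgroup $H$ of
the diagonal torus, such that:
\begin{enumerate}
\item the $\varphi_j$ are semiinvariants of $H$,
$Z=\Spec\CC[Y]^H$, and $o$ is the image of $0$;
\item $X$ is, over $Z$, the good geometric quotient of an invariant
open set $Y^\circ\subset Y$ whose complement has codimension $\ge2$;
\item $H$ acts on $Y^\circ$ with finite stabilizers and freely in
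codimension one.
\end{enumerate}
Rank $0$ covers nondegenerate hyperquotient singularities. Rank $1$
is the case of extremal contractions, for instance flips obtained as
$\CC^*$-quotients of hypersurfaces (cf.\ \cite{Br}).

Our main result is Conjecture~\ref{conj} in the nondegenerate case, in
every dimension and codimension.

\begin{theorem}\label{main}
Let $Y\ni0$ be a singular canonical point of dimension $n$ which is a
nondegenerate complete intersection. Then
\[
\lct(\mm)>2\mld(Y)-n .
\]
If $\mld(Y)=n-c$ and $2c<n$, then the general linear section of $Y$
through $0$ of any dimension $\ge2c$ is normal and canonical at $0$.
\end{theorem}

Thus $Y$ is the total space of a deformation of a canonical
singularity of dimension $2c$, however large $n$ is. For $c=1$ this
is the compound Du Val property. The general elephant through $0$ is
canonical as soon as $\mld(Y)>n/2$.

\begin{theorem}\label{main2}
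Let $f\colon X\to Z\ni o$ be as in \ref{notation} and exceptional.
\begin{enumerate}
\item If $f$ is nondegenerate of rank $\rho$, then
$\mld(X/Z\ni o)\le\down{n/2}+\rho$.
\item If $X=Z$ is a weighted homogeneous complete intersection with
vertex $o$, nondegenerate or not, then $\mld(X)\le\down{n/2}$.
\end{enumerate}
\end{theorem}

For $n=3$ and $\rho=0$ this says that the terminal points in question
are nonexceptional. The proofs use no classification. The constants
cannot be improved, even for hypersurfaces:

\begin{theorem}\label{sharp}
For every sufficiently large $n$ there is an exceptional canonical
singularity $Y=\{x_0^{a_0}+\dots+x_n^{a_n}=0\}$ with
\[
\mld(Y)\ge n/2-3\sqrt{n\log n},
\]
on which every non-klt complement has index greater than
$2^{2^{\sqrt n-1}}$. In particular, $(Y,F)$ is not lc for any
hyperplane section $F\ni0$.
\end{theorem}

\begin{example}[cf.\ \cite{IP}]\label{ex}
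The singularity $x_0^2+x_1^3+x_2^{11}+x_3^{17}+x_4^{19}=0$ is terminal
and exceptional (see \ref{check}). Thus the bound of
Theorem~\ref{main2} is attained for $n=4$, as it is by $E_8$ for $n=2$.
\end{example}

We bound $\mld$ by rounding up real multiples of a weight, as in
Reid's criterion \cite[Sect.~4]{YPG}. The resulting step functions are
of Chebyshev--Landau type; Borisov \cite{Bo} related such functions
to quotient singularities. The new step is to average them against
the density $2\sin^2\pi\theta$, at a weight for which the errors coming
from the equations are absorbed by those coming from the variables.

\section{Preliminary results}
We use the terminology of \cite{KM}. In this section $Y\ni0$ is a
complete intersection of dimension $n$ as in \ref{nondeg}, and
\[
\omega=\Res\frac{dx_1\wedge\dots\wedge dx_N}{\varphi_1\cdots\varphi_e}
\]
is the usual generator of its canonical sheaf. Let
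$\Supp\varphi\subset\ZZ_{\ge0}^N$ be the set of exponents of a
polynomial $\varphi$. For $w\in\RR^N_{\ge0}$ put
\[
w(\varphi)=\min_{\alpha\in\Supp\varphi}\langle w,\alpha\rangle,\qquad
a(w)=\sum_{i=1}^N w_i-\sum_{j=1}^e w(\varphi_j).
\]

\begin{theorem}[Inversion of Adjunction {\cite[Th.~1.1]{EM}}]
\label{Inv-Adj}
Let $V$ be a normal local complete intersection variety, $D\subset V$
a normal Cartier divisor of positive dimension, and $P\in D$ a closed
point. If $B$ is an effective Cartier divisor having no common
component with $D$, then $\mld_P(V,D+B)=\mld_P(D,B|_D)$.
\end{theorem}

Theorems~\ref{main} and \ref{main2} both rest on the next statement,
which does not require nondegeneracy.

\begin{proposition}\label{prop-main}
Assume that $Y$ is lc at $0$. Then there are rational points
$\alpha_j$ in the convex hulls of the sets $\Supp\varphi_j$ such that
the vector $t=(1,\dots,1)-\sum\alpha_j$ has nonnegative entries and
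\[
\sum t_i\ge 2\mld(Y)-n .
\]
The inequality is strict if $Y$ is singular at $0$.
\end{proposition}

Since $w(\varphi_j)\le\langle w,\alpha_j\rangle$, such a vector satisfies
\begin{equation}\label{eq-t}
a(w)\ge\langle w,t\rangle\ge\Bigl(\sum t_i\Bigr)\min_i w_i
\qquad\text{for all } w\in\RR^N_{\ge0}.
\end{equation}

\begin{lemma}\label{first}
Assume that $Y$ is lc at $0$. Then $a(u)\ge\mld(Y)$ for all
$u\in\ZZ_{>0}^N$. If $Y$ is singular at $0$, then $\mld(Y)\le n-1$.
\end{lemma}
\begin{proof}
A local ring is normal if its quotient by a nonzerodivisor in the
maximal ideal is normal. Hence all the germs
$\{\varphi_1=\dots=\varphi_j=0\}$ are normal. Applying
Theorem~\ref{Inv-Adj} $e$ times we obtain
\[
\mld(Y)=\mld_0\Bigl(\CC^N,\sum\Div\varphi_j\Bigr).
\]
The monomial valuation with weights $u$ is $k\ord_E$ for an integer
$k\ge1$ and a divisor $E$ with center $0$. The log discrepancy of $E$
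for this pair is $a(u)/k$. So $a(u)\ge k\mld(Y)\ge\mld(Y)$.

If $Y$ is singular, then after a linear change of the equations we
have $\ord_0\varphi_e\ge2$. For these equations
$a(1,\dots,1)\le N-e-1$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop-main}}]
Consider the linear program
\[
\text{minimize }\ \sum w_i-\sum d_j\quad\text{subject to}\quad
w_i\ge1,\quad d_j\le\langle w,\alpha\rangle\ \
(\alpha\in\Supp\varphi_j).
\]
By Lemma~\ref{first}, homogeneity and continuity, $a\ge0$ on
$\RR^N_{\ge0}$. So the program has an optimal solution $(w,d)$, and
$d_j=w(\varphi_j)\ge1$. Let $\lambda=a(w)$ be the optimal value. Duality
gives rational numbers $t_i\ge0$ and $c_{j,\alpha}\ge0$ such that
\begin{equation}\label{eq-dual}
\sum_\alpha c_{j,\alpha}=1,\qquad
t_i+\sum_{j,\alpha}c_{j,\alpha}\,\alpha^{(i)}=1,\qquad
\sum t_i=\lambda,
\end{equation}
where $\alpha^{(i)}$ is the $i$-th entry of $\alpha$. Moreover,
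$c_{j,\alpha}>0$ only if $\langle w,\alpha\rangle=d_j$. Put
$\alpha_j=\sum_\alpha c_{j,\alpha}\alpha$. It remains to estimate
$\lambda$.

For $0<\theta\le1$ let
\[
I(\theta)=\sum_i\up{\theta w_i}-\sum_j\up{\theta d_j}.
\]
If $u_i=\up{\theta w_i}$, then $u(\varphi_j)$ is an integer not smaller
than $\theta d_j$. By Lemma~\ref{first},
\begin{equation}\label{eq-I}
I(\theta)\ge a(u)\ge\mld(Y).
\end{equation}
Let $\nu$ be the probability measure $2\sin^2(\pi\theta)\,d\theta$ on
$(0,1]$, and put
\begin{equation}\label{eq-delta}
\delta(y)=\frac{y+1}{2}-\int\up{\theta y}\,d\nu\qquad(y\ge1).
\end{equation}
Then
\[
\int I\,d\nu=\frac{\lambda+n}{2}-\sum_i\delta(w_i)+\sum_j\delta(d_j).
\]
By Lemma~\ref{kernel} below, $\delta$ is nonnegative and subadditive.
So $\delta(d_j)\le\sum_i\alpha^{(i)}\delta(w_i)$ whenever
$c_{j,\alpha}>0$, and \eqref{eq-dual} yields
\[
\sum_j\delta(d_j)\le\sum_i(1-t_i)\,\delta(w_i)\le\sum_i\delta(w_i).
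\]
Together with \eqref{eq-I} this gives
\[
\mld(Y)\le\int I\,d\nu\le\frac{\lambda+n}{2}.
\]
Finally, $I(\theta)=n$ for small $\theta$. If $Y$ is singular, then
$n>\mld(Y)$, and the first of these inequalities is strict.
\end{proof}

\begin{lemma}\label{kernel}
The function \eqref{eq-delta} satisfies $\delta(y)\ge0$ and
$\delta(y+y')\le\delta(y)+\delta(y')$ for all $y,y'\ge1$.
\end{lemma}
\begin{proof}
Since $d\nu=(1-\cos2\pi\theta)\,d\theta$, we have
$\int\theta\,d\nu=1/2$ and, for $z>1$,
\[
\int\sin(2\pi z\theta)\,d\nu
=\frac{\sin^2\pi z}{\pi}\Bigl(\frac1z-\frac z{z^2-1}\Bigr)
=-\frac{\sin^2\pi z}{\pi z(z^2-1)}.
\]
For $z=1$ the integral vanishes. (Up to the factor $\pi z$, this is
Selberg's minorant of the indicator function of $[-1,1]$; cf.\
\cite{Va}.) For $x\notin\ZZ$ we have
\[
\up x-x-\frac12=\sum_{k\ge1}\frac{\sin 2\pi kx}{\pi k},
\]
and the partial sums are uniformly bounded. Integrating term by term,
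\[
\delta(y)=\sum_{k\ge1}\frac{T_k(y)}{\pi^2k^2},\qquad
T_k(y)=\frac{\sin^2\pi ky}{y\,(k^2y^2-1)}\ge0,
\]
where $T_1(1)=0$. By the Cauchy--Schwarz inequality,
\[
\frac{\sin^2\pi k(y+y')}{y+y'}
\le\frac{(|\sin\pi ky|+|\sin\pi ky'|)^2}{y+y'}
\le\frac{\sin^2\pi ky}{y}+\frac{\sin^2\pi ky'}{y'}.
\]
Divide by $k^2(y+y')^2-1$, which exceeds both $k^2y^2-1$ and
$k^2y'^2-1$. We get $T_k(y+y')\le T_k(y)+T_k(y')$.
\end{proof}

Nondegeneracy enters only through the following standard consequence
of toric resolution.

\begin{lemma}[cf.\ \cite{Kh}]\label{toric}
Assume that $Y$ is nondegenerate. Let $E$ be a prime divisor over $Y$
with center $0$ and let $w_i=\ord_Ex_i$. Then $A_Y(E)\ge a(w)$.
\end{lemma}
\begin{proof}
Take a regular subdivision of $\RR^N_{\ge0}$ such that all the
functions $u\mapsto u(\varphi_j)$ are linear on its cones. Let
$u_1,\dots,u_k$ be the primitive generators of the cone containing $w$
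in its relative interior. The corresponding toric chart is
$U=\CC^k\times(\CC^*)^{N-k}$, with coordinates $y_1,\dots,y_N$. We have
$w=\sum_{l\le k}\ord_E(y_l)\,u_l$, and the center of $E$ lies in the
orbit $O=\{y_1=\dots=y_k=0\}$. On $U$ write
\[
\varphi_j=\psi_j\prod_{l\le k}y_l^{u_l(\varphi_j)}.
\]
Then $\psi_j|_O$ is $\varphi_j^w$ divided by a monomial. By
nondegeneracy, $\psi_1,\dots,\psi_e$, $y_1,\dots,y_k$ are part of a
coordinate system at each of their common zeros. So near $O$ the proper
transform $\tilde Y=\{\psi_1=\dots=\psi_e=0\}$ is smooth, and
$\Delta=\{y_1\cdots y_k=0\}$ is a simple normal crossing divisor on it.
The pull-back of $\omega$ is $\prod_{l\le k}y_l^{a(u_l)}$ times a
generator of $K_{\tilde Y}+\Delta$. Therefore
\[
A_Y(E)=A_{\tilde Y}(E,\Delta)+\sum_{l\le k}\ord_E(y_l)\,a(u_l)\ge a(w).
\qedhere
\]
\end{proof}

\section{Construction of a good complement}
\subsection{}\label{cox}
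Let $f\colon X\to Z\ni o$ be nondegenerate of rank $\rho$, with $Y$ and
$H$ as in \ref{nondeg}. Now $\dim Y=n+\rho$. Let $\chi_i$ and $\chi$ be
the characters of $x_i$ and $\omega$, written additively. Thus $\chi$ is
$\sum\chi_i$ minus the sum of the characters of the $\varphi_j$.

Outside subsets of codimension two, $Y\dashrightarrow X$ is a principal
$H$-bundle over a smooth base. So the divisor of a semiinvariant
descends to a Weil divisor on $X$. Let $D_i$ be the divisor obtained
from $x_i$. Its image in $Z$ is closed and dense in the image of
$Y\cap\{x_i=0\}$. Hence $D_i$ meets $f^{-1}(o)$.

Let $s\in\CC[Y]$ be a nonzero semiinvariant of character $k\chi$, where
$k\ge1$. Put $B_Y=\frac1k\Div s$ and let $B$ be the corresponding
$\QQ$-divisor on $X$. The form $\Omega=\omega^{\otimes k}/s$ is
$H$-invariant. Contracting it with a basis of the Lie algebra of $H$, we
get a $k$-canonical form $\eta$ on $X$ with divisor $-kB$. Thus
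$kB\in|-kK_X|$. Since $Y$ is normal, all members of $|-kK_X|$ arise in
this way.

\begin{lemma}\label{descent}
In the situation of \ref{cox} the following hold.
\begin{enumerate}
\item If $(Y,B_Y)$ is lc at $0$, then $B$ is a complement.
\item Let $E$ be a prime divisor over $Y$ with center $0$. Then $\ord_E$
restricts on $\CC(X)$ to $m\ord_{E'}$, where $m\ge1$ is an integer and
$E'$ is a prime divisor over $X$ with center in $f^{-1}(o)$. Moreover,
$A_Y(E,B_Y)\ge mA_X(E',B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The non-lc locus of $(Y,B_Y)$ is closed, invariant and does not
contain $0$. So its image in $Z$ is closed and does not contain $o$. By
Luna's slice theorem, $X$ is \'etale locally the quotient of a slice by
a finite group acting freely in codimension one, and $Y^\circ$ is
\'etale locally the product of this slice with a smooth variety.
Therefore $(X,B)$ is lc near $f^{-1}(o)$.

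(2) For a $k$-canonical form $\Theta$ and a valuation $v=m\ord_F$ put
$A(v,\Theta)=m(1+\frac1k\ord_F\Theta)$. This is the log discrepancy
with respect to the boundary $-\frac1k\Div\Theta$. By the Hurwitz
formula it does not change if we pull $\Theta$ back to a finite field
extension and extend $v$.

Let $K\subset\CC(Y)$ be the field of invariants of the identity
component of $H$. It is finite over $\CC(X)$, and
$\CC(Y)=K(z_1,\dots,z_\rho)$ for suitable semiinvariants $z_l$ of that
component. Up to a constant,
\[
\Omega=\eta\otimes\Bigl(\frac{dz_1}{z_1}\wedge\dots\wedge
\frac{dz_\rho}{z_\rho}\Bigr)^{\otimes k}.
\]
The valuation $\ord_E$ is positive on the ideal of $o$, which is nonzero
because $\dim Z\ge1$. So its restrictions to $\CC(X)$ and $K$ are
nontrivial. By Abhyankar's inequality they are divisorial. This gives
$m$ and $E'$.

Choose a smooth variety $V$ with function field $K$ and a smooth prime
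divisor $F=\{y=0\}\subset V$ such that $\ord_E|_K=\ord_E(y)\ord_F$.
Shrink $V$ so that $\eta$ has no zeros or poles outside $F$, and put
$b=A(\ord_F,\eta)$. The divisor $E$ has a center on
$V\times(\PP^1)^\rho$. There $\Omega$ is $y^{kb}$ times a generator of
the $k$-th log canonical sheaf of the simple normal crossing divisor
$\{y=0\}+\sum_l\{z_l=0,\infty\}$. Hence
\[
A_Y(E,B_Y)\ge b\ord_E(y)=A(\ord_E|_K,\eta)=mA_X(E',B).\qedhere
\]
\end{proof}

\begin{proposition}\label{good}
Let $f$ be nondegenerate of rank $\rho$. Then
$\mld(Y)\ge\mld(X/Z\ni o)$, and there is a complement $\sum t_iD_i$ with
$t_i\ge0$, $\sum t_i\chi_i=\chi$ modulo torsion, and
\[
\sum t_i\ge2\mld(Y)-n-\rho .
\]
The last inequality is strict if $Y$ is singular at $0$.
\end{proposition}
\begin{proof}
Take $E$ and $E'$ as in Lemma~\ref{descent}. Since $-K_X$ is ample over
the affine variety $Z$, we can choose $s$ so that $\Supp B$ does not
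contain the center of $E'$. Then
\[
A_Y(E)\ge A_Y(E,B_Y)\ge mA_X(E')\ge\mld(X/Z\ni o)>0.
\]
This proves the first assertion. It also shows that $Y$ is lc at $0$,
because a pair is lc near a point where its minimal log discrepancy is
nonnegative.

Let $t$ be given by Proposition~\ref{prop-main}. All monomials of
$\varphi_j$ have the same character, so $\sum t_i\chi_i=\chi$ modulo
torsion. Thus \ref{cox} applies to $s=\prod x_i^{kt_i}$ for sufficiently
divisible $k$. If $E$ has center $0$ and $w_i=\ord_Ex_i$, then
Lemma~\ref{toric} and \eqref{eq-t} give
\[
A_Y\Bigl(E,\sum t_i\Div x_i\Bigr)\ge a(w)-\langle w,t\rangle\ge0.
\]
By Lemma~\ref{descent}(1), $\sum t_iD_i$ is a complement.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{main2}}
\subsection{}
We begin with Theorem~\ref{main}. Let $t$ be given by
Proposition~\ref{prop-main}. For a divisor $E$ with center $0$ we have
$\ord_E\mm=\min_i\ord_Ex_i$. So Lemma~\ref{toric} and \eqref{eq-t} give
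$A_Y(E)\ge(\sum t_i)\ord_E\mm$. Hence
\[
\lct(\mm)\ge\sum t_i>2\mld(Y)-n=n-2c.
\]

Let $1\le k\le n-2c$, and let $Y'$ be the section of $Y$ by $k$ general
hyperplanes $L_1,\dots,L_k$ through $0$. It is Cohen--Macaulay of
dimension $\ge2c\ge2$, and by Bertini's theorem it is normal outside $0$.
So it is normal. Take a log resolution $\pi\colon W\to Y$ of $(Y,\mm)$,
with $\mm\mathcal O_W=\mathcal O_W(-F)$. Then $\pi^*L_l=F+M_l$, where the
$M_l$ are general members of a free linear system. Their intersection
$W'$ is a resolution of $Y'$, and by adjunction
\[
K_{W'}=\pi^*K_{Y'}+(K_{W/Y}-kF)|_{W'}.
\]
The coefficients of $K_{W/Y}-kF$ are integers. They exceed $-1$, since
$Y$ is canonical and $k<\lct(\mm)$. So they are nonnegative, and $Y'$ is
canonical. This proves Theorem~\ref{main}.

\subsection{}
Next we prove Theorem~\ref{main2}(1). Fix a log resolution of
$(X,\sum D_i)$. Let $\mathcal E$ be the finite set of its exceptional
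divisors and of the proper transforms of components of $\sum D_i$,
keeping only those whose images meet $f^{-1}(o)$. Define
$\Pi\subset\RR^N$ by
\[
t_i\ge0,\qquad \sum t_i\chi_i=\chi\ \text{ modulo torsion},\qquad
A_X\Bigl(E,\sum t_iD_i\Bigr)\ge0\quad(E\in\mathcal E).
\]
These conditions are affine with rational coefficients. They imply
$t_i\le1$, because $D_i$ meets $f^{-1}(o)$. So $\Pi$ is a rational
polytope, and its rational points give complements. It contains the
point constructed in Proposition~\ref{good}.

Let $t$ be a vertex of $\Pi$ at which $\sum t_i$ is maximal. At a vertex,
$N$ linearly independent defining conditions hold with equality. The
condition on characters accounts for at most $\rho$ of them. Since $f$ is
exceptional, at most one comes from $\mathcal E$. Therefore at most
$\rho+1$ entries of $t$ are nonzero, and
\[
2\mld(Y)-n-\rho\le\sum t_i\le\rho+1.
\]
If $Y$ were smooth at $0$, the left hand side would be
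$n+\rho\ge\rho+2$. So $Y$ is singular and the first inequality is strict.
As $Y$ is Gorenstein, $\mld(Y)$ is an integer. We conclude that
\[
\mld(X/Z\ni o)\le\mld(Y)\le\down{n/2}+\rho .
\]

\subsection{}\label{blowup}
Before proving (2) we recall a standard description of weighted
blowups. Let $Y$ be a klt complete intersection which is homogeneous for
positive integer weights $w$ with $\gcd(w_1,\dots,w_N)=1$. Let $\CC^*$
act on $W=(Y\setminus\{0\})\times\CC$ with weights $(w,-1)$. The
invariant map $(x,s)\mapsto(s^{w_i}x_i)_i$ induces the weighted blowup
$g\colon\hat Y=W/\CC^*\to Y$. Its exceptional divisor $S$ is the image of
$\{s=0\}$. The action has finite stabilizers and is free in codimension
one, so a pair on $\hat Y$ is plt if and only if its pull-back to $W$ is.
In particular, $(\hat Y,S)$ is plt.

If $h_0$ is the lowest homogeneous component of $h\in\CC[Y]$, then $h$
pulls back to $s^{\deg h_0}(h_0+s\,\tilde h)$ with $\tilde h$ regular on
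$W$. So $\ord_Sh=\deg h_0$. The form $\omega$ has weight $a(w)$, whence
$A_Y(S)=a(w)$.

\subsection{}
Now let $X=Z=Y$ be as in Theorem~\ref{main2}(2), and suppose that
$\mld(Y)>n/2$. A smooth point of dimension $\ge2$ is nonexceptional, so
$Y$ is singular. Let $w_1$ be the smallest weight. By
Proposition~\ref{prop-main} and \eqref{eq-t}, $a(w)>w_1$.

Choose $M>a(w)$ divisible by all the weights, and a general $h\in\CC[Y]$
of degree $M$. Put
\[
D_\tau=(1-\tau)\,\frac{a(w)}M\Div h+\tau\,\frac{a(w)}{w_1}\Div x_1,
\qquad 0\le\tau\le1 .
\]
By \ref{blowup}, $A_Y(S,D_\tau)=0$ for all $\tau$. The forms of degree $M$
give a free linear system on $\hat Y$, so $D_0$ is a complement whose
only lc place is $S$. On the other hand, $D_1$ has a coefficient greater
than one. On a common log resolution take the least $\tau$ for which
some divisor other than $S$, with center containing $0$, has log
discrepancy zero. This $\tau$ is rational, and $D_\tau$ is a complement
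with two lc places. The contradiction completes the proof of
Theorem~\ref{main2}.

\section{Proof of Theorem~\ref{sharp}}
The exceptionality criterion in the next lemma is well known (cf.\
\cite{IP}). We include a proof for completeness.

\begin{lemma}\label{Brieskorn}
Let $a_0,\dots,a_n\ge2$ be pairwise coprime integers, $n\ge2$, and put
$\ep=\sum1/a_i-1$. Assume that $0<\ep<\min1/a_i$. Then
$Y=\{\sum x_i^{a_i}=0\}$ is canonical and exceptional. Moreover,
\[
\mld(Y)\ge\min_{m\in\ZZ_{>0}}\Phi(m),\qquad
\Phi(m)=\sum_i\up{m/a_i}-m,
\]
and if $D$ is a non-klt complement with $\ell(K_Y+D)\sim0$, then
$\sum\down{\ell/a_i}\ge\ell$.
\end{lemma}
\begin{proof}
The equation is nondegenerate. If $u\in\ZZ_{>0}^{n+1}$ and
$m=\min a_iu_i$, then $a(u)\ge\Phi(m)\ge m\ep>0$. By Lemma~\ref{toric} we
get the bound for $\mld(Y)$. The singularity is isolated and Gorenstein,
so it is canonical.

We use \ref{blowup}, rescaling degrees so that $\deg x_i=1/a_i$. Let $D$
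be a complement with $\ell(K_Y+D)\sim0$, so that $D=\frac1\ell\Div h$
near $0$. The condition $A_Y(S,D)\ge0$ means that $\deg h_0\le\ell\ep$.
As the $a_i$ are pairwise coprime, the degree of a monomial determines
its $i$-th exponent modulo $a_i$. Therefore
\[
h_0=G(x_0^{a_0},\dots,x_n^{a_n})\prod x_i^{b_i},\qquad 0\le b_i<a_i,
\]
with $G$ homogeneous. On $\PP^{n-1}=\{\sum z_i=0\}\subset\PP^n$ put
$H_i=\{z_i=0\}$ and $C=\frac1\ell(\Div G+\sum\frac{b_i}{a_i}H_i)$. Then
$\deg C\le\ep$. For $\ep<\ep'<\min1/a_i$ we have
\[
\sum(1-1/a_i)H_i+C\le(1-\ep')\sum H_i+\ep'(C/\ep').
\]
Here $\sum H_i$ is lc, and $C/\ep'$ is klt because its degree is less
than one. So the boundary on the left is klt. Pass to the punctured
affine cone and pull back by the finite map $z_i=x_i^{a_i}$. We find that
$(Y\setminus\{0\},\frac1\ell\Div h_0)$ is klt. By inversion of adjunction
on $W$ \cite[Th.~5.50]{KM}, the pair $(\hat Y,S+g_*^{-1}D)$ is plt near
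$S$. So $S$ is the only possible lc place of $D$, and $Y$ is exceptional.

If $D$ is not klt at $0$, then $\deg h_0=\ell\ep=\sum\ell/a_i-\ell$. Hence
$b_i\equiv\ell\pmod{a_i}$ and $0\le\deg G=\sum\down{\ell/a_i}-\ell$.
\end{proof}

\subsection{}\label{check}
In Example~\ref{ex} we have $\ep=761/21318<1/19$. For $m\ge29$ the
integer $\Phi(m)$ is at least $m\ep>1$. For $m\le28$,
\[
\Phi(m)\ge\up{m/11}+\up{m/17}+\up{m/19}-\down{m/6}\ge2.
\]
So this singularity is terminal and exceptional.

\subsection{}
In large dimension we need exponents for which the numbers
$\up{m/a_i}-m/a_i$ have mean at least about $1/2$, simultaneously for all
$m$ in a long range. We first find real numbers with this property.

\begin{lemma}\label{random}
For every sufficiently large $r$ there are $z_i\in[i,i+1]$,
$1\le i\le r$, such that
\[
\sum_{i=1}^r\bigl(\up{uz_i'}-uz_i'\bigr)\ge\frac r2-2\sqrt{r\log r}-4
\]
whenever $0<u\le2r$ and $|z_i'-z_i|\le r^{-4}$ for all $i$.
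\end{lemma}
\begin{proof}
Put $\gamma(x)=1-x$ for $0\le x\le1$ and
$\gamma(x)=\min(1-\{x\},r\{x\})$ for $x\ge1$, where $\{x\}$ is the
fractional part. This function is $r$-Lipschitz, and
$0\le\gamma(x)\le\up x-x$ for $x>0$. It agrees with $1-\{x\}$ on $[0,1)$,
and outside a set of length at most $1/r$ in each later unit interval.
Since $\int_0^T(1-\{x\})\,dx\ge T/2$, we get
$\int_0^T\gamma\ge T(\frac12-\frac1r)$ for all $T>0$.

Choose the $z_i\in[i,i+1]$ uniformly and independently. For fixed $u>0$
the expectation of $\sum\gamma(uz_i)$ is
\[
\int_1^{r+1}\gamma(uz)\,dz\ge(r+1)\Bigl(\frac12-\frac1r\Bigr)-1
\ge\frac r2-2 .
\]
By Hoeffding's inequality \cite{Ho}, a sum of $r$ independent random
variables with values in $[0,1]$ falls below its expectation by $\sigma$
or more with probability at most $e^{-2\sigma^2/r}$. For
$\sigma=2\sqrt{r\log r}$ this is $r^{-8}$. Hence for some choice of the
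$z_i$ we have $\sum\gamma(uz_i)\ge r/2-2-\sigma$ at all $2r^5$ points
$u\in r^{-4}\ZZ\cap(0,2r]$. Moving $u$ by at most $r^{-4}$ changes the sum
by at most $(r+1)/r^2\le1$. Replacing the $z_i$ with the $z_i'$ changes it
by at most $2/r\le1$.
\end{proof}

\subsection{}
Let $k=\up{\sqrt n}$ and $r=n+1-k$. As in \cite{BGK}, we start with
Sylvester's sequence $s_1=2$, $s_{j+1}=s_1\cdots s_j+1$. Its terms are
pairwise coprime, and for $Q=s_1\cdots s_k$ we have
\[
\sum_{j\le k}\frac1{s_j}=1-\frac1Q,\qquad Q\ge2^{2^{k-1}}.
\]
For large $n$ this gives $Q\ge r^{40}$. Take $z_i$ from
Lemma~\ref{random} and put $P=Q(\sum z_i-\frac12)$ and $y_i=P/z_i$. Then
$y_i>Q$.

For large $x$ the interval $[x,x+x^{3/4}]$ contains a prime \cite{In}.
Since $y_i\ge r^{40}$, the interval $[y_i,y_i(1+r^{-6})]$ contains at
least $r$ primes. So we can choose distinct primes $p_1,\dots,p_r$, one
from each of these intervals. The numbers $z_i'=P/p_i$ satisfy
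$|z_i'-z_i|\le r^{-4}$.

Take $s_1,\dots,s_k,p_1,\dots,p_r$ as the exponents $a_i$. They are
pairwise coprime because $p_i>Q$. We have
\[
P\ep=\sum z_i'-\frac PQ=\frac12+\sum(z_i'-z_i)\in
\Bigl[\frac13,\frac23\Bigr],
\]
while $P\min1/a_i=\min z_i'>2/3$. So Lemma~\ref{Brieskorn} applies, and
$Y$ is canonical and exceptional. For an integer $m\ge1$ put $u=m/P$. Then
\[
\Phi(m)=m\ep+\sum_i\Bigl(\up{\frac m{a_i}}-\frac m{a_i}\Bigr)
\ge\frac u3+\sum_{i=1}^r\bigl(\up{uz_i'}-uz_i'\bigr).
\]
If $u>2r$, this exceeds $r/2$. Otherwise we apply Lemma~\ref{random}.
Since $n-\sqrt n\le r\le n$, for large $n$ we obtain
\[
\mld(Y)\ge\frac r2-2\sqrt{r\log r}-4\ge\frac n2-3\sqrt{n\log n}.
\]
Finally, if $\ell\le Q$, then $\sum\down{\ell/a_i}\le\ell(1-1/Q)<\ell$. So
every non-klt complement has index greater than $Q$. Theorem~\ref{sharp}
is proved.

\subsubsection*{Concluding Remark}
We have not proved Conjecture~\ref{conj} in general, even for
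hypersurfaces. Proposition~\ref{prop-main} holds for every lc complete
intersection, in every embedding. What is missing in the degenerate case
is Lemma~\ref{toric}, since $\lct(\mm)$ need not be computed by a weight.
Also, because of the term $\rho$, Theorem~\ref{main2} does not give the
three-dimensional conjecture of \cite{P}.

The inequality of Conjecture~\ref{conj} does hold for $\CC^n/G$, where
$G\subset\mathrm{SL}_n(\CC)$ is a nontrivial finite diagonal group. Write
the eigenvalues of $g\in G$ as $\exp(2\pi\sqrt{-1}\,r_i)$ with
$0<r_i\le1$. Then $\sum r_i\ge\mld$, strictly for $g=1$. If the character
of $x_i$ has order $q_i$, the mean of $\sum r_i$ over $G$ is
$(n+\sum1/q_i)/2$, and $\sum1/q_i\le\lct(\mm)$ because $x_i^{q_i}\in\mm$.
For the cone over a lattice polytope, $n-\mld$ is the degree of the
polytope, and twice the degree is also the threshold in the Cayley
conjecture of Dickenstein and Nill \cite{DN}.

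\end{document}
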